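\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\begin{center}
{\Large A direct derivation of the membrane limit\\[1mm]
for elastic films with soft inclusions}\\[0.5cm]
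Claude. Autonomous unpublished manuscript\\[0.8cm]
\end{center}

\begin{abstract}
We give a simpler proof of the theorem of Santilli and Schmidt that the energies of
thin elastic films with voids $\Gamma$-converge to a membrane energy of Griffith type.
Arbitrary anisotropies, smooth recovery sequences and prescribed void volumes are
included, as is the relaxation theorem for bulk materials. The recovery sequences are
obtained from one shear of the film and one interpolation on a cubic lattice. No density
theorem in $SBV$ and no result on Minkowski contents is needed.
\end{abstract}

\section{Introduction}

An elastic body $\Omega\subset\R^n$ that contains a void, or a very soft phase, of
unknown shape $D$ can be described by the energy
\begin{equation}\label{eq:E}
  \cE(y,D)=\int_{\Omega\setminus D}W(\nabla y)\dd x
  +\int_{\Omega\cap\partial^*D}\psi(\nu(D))\dd\cH^{n-1}.
\end{equation}
Here the deformation $y$ is a Sobolev map, $D$ has finite perimeter, $W$ has $p$-growth
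and $\psi$ is a norm. Along a sequence of bounded energy a part of the void may flatten
to a crack, which keeps the surface energy of both of its faces. The relaxed energy is
accordingly
\begin{equation}\label{eq:Erel}
  \cE^{\rm rel}(y,D)=\int_{\Omega\setminus D}W^{\rm qc}(\nabla y)\dd x
  +2\int_{S_y\cap D^0}\psi(\nu(y))\dd\cH^{n-1}
  +\int_{\Omega\cap\partial^*D}\psi(\nu(D))\dd\cH^{n-1}.
\end{equation}
The notation is explained in Section~\ref{sec:BV}.

For quasiconvex $W$ this formula is due to Braides, Chambolle and Solci \cite{BCS}, and
Crismale and Friedrich \cite{CF} carried it over to linear elasticity. Santilli and
Schmidt \cite{SS} proved it for Borel integrands and under volume constraints. They
then used it to obtain their main result: for a film $\omega\times(0,h)$ the rescaled
energies $\Gamma$-converge, as $h\to0$, to a planar functional of the form
\eqref{eq:Erel}. This is the analogue for voids of the membrane theories for elastic
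films \cite{LDR} and for brittle films \cite{BF,BFLM}.

Most of the work in \cite{SS} goes into the upper bound. The jump set is made
polyhedral by the density theorem of Cortesani and Toader \cite{CT}. Its tubular
neighbourhoods are estimated through the anisotropic outer Minkowski content \cite{LV},
and general voids are reached by one-sided approximation \cite{CTZ,CoT}. The boundary
curves of the resulting planar voids are then extended to ruled surfaces in the film.
The upper bound in \cite{CF} also passes through a density theorem.

In this paper we reprove both theorems of \cite{SS}, stated below as
Theorems~\ref{thm:bulk} and~\ref{thm:membrane}, without regularizing the jump set.
There are three simplifications.

A) We hide all of the jump set, up to a part of area $\eps$, in an open void. We then
interpolate $y$ on a fine cubic lattice and add to the void the remaining cubes with an
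edge that crosses the jump set. They have perimeter $O(\eps)$. Averaging over translated
lattices is a known device, see Gobbino \cite{G} and, for the removal of bad cubes,
Chambolle \cite{C}. It loses a constant factor in the surface energy, and in proofs of
density theorems such as \cite{C,CFI} this is repaired by treating the two sides of the
crack separately and gluing. Our observation is that no repair is needed for
\eqref{eq:E}, since the gradient of the interpolant costs nothing inside the void.

B) We pass from the membrane to the film \emph{before} opening the cracks. A single shear
$(x',x_3)\mapsto(x'-hx_3\beta(x'),x_3)$ gives all cracks and void boundaries an almost
optimal slope, however rough they are, and A) is then applied at fixed thickness. This
replaces the ruled surfaces, and it allows the void volumes to vanish at any rate, see
Remark~\ref{rem:order}. Diffeomorphisms that tilt the segments of a polyhedral crack
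were used by Melillo and Reggiani \cite{MR} in a related problem.

C) For the factor $2$ in the lower bound we split the characteristic function of the
material into two parts according to the value of $y$, and apply the lower
semicontinuity of the total variation to each. This takes the place of slicing in
\cite{BCS,CF} and of the theorem on jointly convex integrands in \cite{SS}. It works for
seminorms, and so applies directly to films. Testing with functions of $y$ in this way
goes back to the proofs of closure and semicontinuity in $SBV$, cf.\ \cite{AM,AFP}.

Beyond textbook facts we use one result, the lower semicontinuity of quasiconvex
integrals in $GSBV$ \cite{A,K}. It enters only in the lower bound for the elastic term,
exactly as it does in \cite{SS}.

\section{Functions of bounded variation and smooth sets}\label{sec:BV}

Let $n\ge2$, $m\ge1$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a bounded open set
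with Lipschitz boundary. For a Borel set $E$ we denote by $|E|$ its Lebesgue measure, by
$E^0$ and $E^1$ its points of density $0$ and $1$, and by $\partial^*E$ the set of all
other points. The subsets of $\Omega$ with finite perimeter in $\Omega$ form the class
$\cF(\Omega)$, and $\nu(E)$ is the unit normal to $\partial^*E$. The smooth voids are
the elements of
\[
  \cC(\Omega)=\{A\cap\Omega : A\subset\R^n\text{ open with smooth boundary, }
  \cH^{n-1}(\partial A\cap\partial\Omega)=0\},
\]
where $A=\emptyset$ is allowed. For a map $y$ we write $\nabla y$ for the approximate
gradient, $S_y$ for the approximate discontinuity set and $\nu(y)$ for its normal. The
space $(G)SBV^p$ consists of the (generalized) special functions of bounded variation
with $\nabla y\in L^p$ and $\cH^{n-1}(S_y)<\infty$, and $GSBV^p_1=GSBV^p\cap L^1$. By
$(y_k,D_k)\to(y,D)$ we mean that $y_k\to y$ and $\chi_{D_k}\to\chi_D$ in $L^1(\Omega)$.

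The following standard facts will be used, see \cite{AFP} and, for $GSBV^p$,
\cite[Section~2]{DFT}.

\smallskip
\noindent{\em Variation and perimeter.}
For a seminorm $\psi$ on $\R^n$ and $a\in BV(\Omega)$ let $\psi(Da)$ be the measure
$\psi(Da/|Da|)|Da|$. On the jump set of $a$ it equals
$|a^+-a^-|\psi(\nu(a))\cH^{n-1}$. If $\zeta\ge0$ is bounded and continuous, then
$a\mapsto\int\zeta\dd\psi(Da)$ is lower semicontinuous along sequences that are bounded
in $BV$ and converge in $L^1$. We put $P_\psi(E)=\psi(D\chi_E)(\Omega)$. Both
$P_\psi(E\cup F)$ and $P_\psi(E\setminus F)$ are at most $P_\psi(E)+P_\psi(F)$, and for
smooth $f$ the coarea formula reads
$\int_\Omega\psi(\nabla f)\dd x=\int_\R P_\psi(\{f>t\})\dd t$. A set
$E\in\cF(\Omega)$ has density $\frac12$ at $\cH^{n-1}$-a.e.\ point of
$\Omega\cap\partial^*E$. If $w$ is the precise representative of a bounded Sobolev
function, then
\begin{equation}\label{eq:product}
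  D(\chi_Ew)=w\,D\chi_E+\chi_E\nabla w\,\cL^n.
\end{equation}

\noindent{\em Jump sets.}
Let $y$ belong to the vector space $GSBV^p_1(\Omega;\R^m)$. Up to an $\cH^{n-1}$-null
set, $S_y$ is covered by countably many $C^1$ graphs and consists of points at which $y$
has distinct one-sided limits $y^\pm\in\R^m$. It is $\cH^{n-1}$-null if $y$ is a Sobolev
map. For $E\in\cF(\Omega)$ we have $\chi_Ey\in GSBV^p_1$, with gradient
$\chi_E\nabla y$ and $S_{\chi_Ey}\subset S_y\cup\partial^*E$. The componentwise
truncations $y^M$ at height $M$ lie in $SBV^p\cap L^\infty$ and satisfy
$S_{y^M}\subset S_y$. Moreover $y^M\to y$ in $L^1$ and $\nabla y^M\to\nabla y$ in $L^p$.

\smallskip
\noindent{\em Extension.}
A bounded $y\in SBV^p(\Omega;\R^m)$ has a bounded, compactly supported extension
\begin{equation}\label{eq:extension}
  \bar y\in SBV^p(\R^n;\R^m)\quad\text{with}\quad
  \cH^{n-1}(S_{\bar y}\cap\partial\Omega)=0 .
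\end{equation}
This is the usual extension by local reflections and a partition of unity, cf.\
\cite[Proposition~3.21]{AFP}. The reflections are bi-Lipschitz and fix the boundary, so
they preserve $SBV^p$ and produce equal traces on the two sides of $\partial\Omega$.

\smallskip
\noindent{\em Segments.}
Let $y\in SBV^p(\R^n;\R^m)$, $r>0$ and $1\le i\le n$. By the description of the
restrictions of $y$ to lines \cite[Section~3.11]{AFP}, for a.e.\ $a\in\R^n$
\begin{equation}\label{eq:segment}
  \frac{y(a+re_i)-y(a)}{r}=\int_0^1\partial_iy(a+tre_i)\dd t
  \qquad\text{if }[a,a+re_i]\cap S_y=\emptyset .
\end{equation}
For a Borel set $S\subset S_y$ the area formula gives
$\int_{e_i^\perp}\#\big(S\cap(x+\R e_i)\big)\dd x\le\cH^{n-1}(S)$, so that
\begin{equation}\label{eq:shadow}
  \big|\{a\in\R^n:[a,a+re_i]\cap S\ne\emptyset\}\big|\le r\,\cH^{n-1}(S).
\end{equation}

We next state the semicontinuity theorem of Ambrosio \cite{A}, in the form due to
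Kristensen \cite{K}.

\begin{theorem}\label{thm:AK}
Let $f:\R^{m\times n}\to\R$ be quasiconvex with $-C\le f(X)\le C(1+|X|^p)$. If
$y_k,y\in GSBV^p_1(\Omega;\R^m)$, $y_k\to y$ in $L^1$ and
$\|\nabla y_k\|_{L^p}+\cH^{n-1}(S_{y_k})$ is bounded, then
$\int_\Omega f(\nabla y)\dd x\le\liminf_k\int_\Omega f(\nabla y_k)\dd x$.
\end{theorem}

Sets will be smoothed by the classical argument of \cite[Theorem~3.42]{AFP}. As in
\cite{CTZ,CoT,SS} we take a level below $\frac12$. We need only an elementary
consequence of this choice, and include the proof.

\begin{lemma}\label{lem:smooth}
Let $\psi$ be a norm, $E\in\cF(\Omega)$, and $S\subset\Omega\setminus E^0$ a Borel set
with $\cH^{n-1}(S)<\infty$. There are $E_j\in\cC(\Omega)$ with
\[
  |E_j\triangle E|\to0,\qquad P_\psi(E_j)\to P_\psi(E),\qquad
  \cH^{n-1}(S\setminus E_j)\to0,
\]
such that each compact subset of the interior of $E$ lies in $E_j$ for large $j$.
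\end{lemma}

\begin{proof}
Extend $\chi_E$ to a function $f$ as in \eqref{eq:extension}, and let $f_j$ be its
mollification at scale $1/j$ with a radial kernel. Since $|Df|(\partial\Omega)=0$,
Jensen's inequality gives $\limsup_j\int_\Omega\psi(\nabla f_j)\dd x\le P_\psi(E)$. For
$0<t<1$ the sets $E_j^t=\Omega\cap\{f_j>t\}$ converge to $E$ in measure, so
$\liminf_jP_\psi(E^t_j)\ge P_\psi(E)$. By the coarea formula and Fatou's lemma, equality
holds for a.e.\ $t$. Moreover, a.e.\ $t$ is a regular value of every $f_j$ and satisfies
$\cH^{n-1}(\partial\Omega\cap\{f_j=t\})=0$ for all $j$. Fix $t<\frac12$ with these
properties, put $E_j=E_j^t$ and pass to a subsequence realizing the lower limit. At
$\cH^{n-1}$-a.e.\ $x\in S$ the values $f_j(x)$ converge to the density of $E$, which is
$\frac12$ or $1$, so $x\in E_j$ for large $j$. Hence $\cH^{n-1}(S\setminus E_j)\to0$.
Finally, $f_j=1$ for large $j$ on any compact subset of the interior of $E$.
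\end{proof}

\section{Relaxation of the bulk model}

Let $\psi$ be a norm on $\R^n$ and let $W:\R^{m\times n}\to\R$ be a Borel function with
\begin{equation}\label{eq:growth}
  \bar c|X|^p-\bar C\le W(X)\le\bar C(1+|X|^p)
\end{equation}
for some $\bar c,\bar C>0$. Its envelope
\begin{equation}\label{eq:qc}
  W^{\rm qc}(X)=\inf\Big\{\int_{(0,1)^n}W(X+\nabla\varphi)\dd x:
  \varphi\in C_c^\infty((0,1)^n;\R^m)\Big\}
\end{equation}
is quasiconvex and continuous and again satisfies \eqref{eq:growth}, see
\cite[Chapter~6]{BD}. We abbreviate the two surface terms in \eqref{eq:Erel} by
\[
  \cS_\psi(y,D)=\int\psi(\nu)\dd\sigma_{y,D},\qquad
  \sigma_{y,D}=2\,\cH^{n-1}\res(S_y\cap D^0)+\cH^{n-1}\res(\Omega\cap\partial^*D),
\]
where $\nu$ stands for $\nu(y)$ on the first set and for $\nu(D)$ on the second. The
following is \cite[Theorem~3.1]{SS}.

\begin{theorem}\label{thm:bulk}
Let $(y,D)\in GSBV^p_1(\Omega;\R^m)\times\cF(\Omega)$.
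\begin{itemize}
\item[(i)] If $(y_k,D_k)\in W^{1,p}(\Omega;\R^m)\times\cF(\Omega)$ and
$(y_k,D_k)\to(y,D)$, then
\[ \liminf_{k\to\infty}\cE(y_k,D_k)\ge\cE^{\rm rel}(y,D). \]
\item[(ii)] If $c_k\in(0,|\Omega|]$ and $c_k\to|D|$, then there are
$(y_k,D_k)\in C^\infty(\overline\Omega;\R^m)\times\cC(\Omega)$ with $|D_k|=c_k$ for all
$k$, $(y_k,D_k)\to(y,D)$ and $\cE(y_k,D_k)\to\cE^{\rm rel}(y,D)$.
\end{itemize}
\end{theorem}

We prove the lower bound for possibly degenerate integrands, so that it also covers thin
films.

\begin{proposition}\label{prop:lower}
Let $(y_k,D_k)\to(y,D)$ be as in Theorem~\ref{thm:bulk}(i), and assume that
\begin{equation}\label{eq:bound}
  \sup_k\Big(\int_{\Omega\setminus D_k}|\nabla y_k|^p\dd x
  +\cH^{n-1}(\Omega\cap\partial^*D_k)\Big)<\infty .
\end{equation}
Then for every $f$ as in Theorem~\ref{thm:AK} and every seminorm $\phi$ on $\R^n$
\[
  \liminf_{k\to\infty}\int_{\Omega\setminus D_k}f(\nabla y_k)\dd x
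  \ge\int_{\Omega\setminus D}f(\nabla y)\dd x,\qquad
  \liminf_{k\to\infty}P_\phi(D_k)\ge\cS_\phi(y,D).
\]
\end{proposition}

\begin{proof}
Write $\chi_k=\chi_{\Omega\setminus D_k}$ and $\chi=\chi_{\Omega\setminus D}$. The first
inequality is Theorem~\ref{thm:AK} for $\chi_ky_k\to\chi y$, because
$f(0)|D_k|\to f(0)|D|$.

For the second, pass to a subsequence along which the lower limit is a limit,
$\phi(D\chi_k)$ converges weakly* to a measure $\mu$ on $\Omega$, and
$\chi_k|\nabla y_k|\rightharpoonup g$ in $L^p$. Then $\mu\ge\phi(D\chi)$. Given
$\tau\in C^1_c(\R^m;[0,1])$, split $\chi_k$ into $a_k=\chi_k\tau(y_k)$ and
$b_k=\chi_k(1-\tau(y_k))$. By \eqref{eq:product} and \eqref{eq:bound} these functions
are bounded in $BV(\Omega)$ and satisfy
\[
  \phi(Da_k)+\phi(Db_k)\le\phi(D\chi_k)+C_\tau\,\chi_k|\nabla y_k|\,\cL^n .
\]
Hence their limits $a=\chi\tau(y)$ and $b=\chi(1-\tau(y))$ lie in $BV(\Omega)$, and
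\[
  \phi(Da)+\phi(Db)\le\mu+C_\tau\,g\,\cL^n .
\]
On the Lebesgue null set
$\Sigma_\tau=\{x\in S_y\cap D^0:|\tau(y^+(x))-\tau(y^-(x))|=1\}$ both $a$ and $b$ have a
jump of height $1$ with normal $\nu(y)$. Thus
$\mu\ge2\phi(\nu(y))\cH^{n-1}\res\Sigma_\tau$. Choose countably many $\tau$ such that
any two distinct points of $\R^m$ are sent to $0$ and $1$ by one of them. The sets
$\Sigma_\tau$ then cover $\cH^{n-1}$-almost all of $S_y\cap D^0$, so
$\mu\ge2\phi(\nu(y))\cH^{n-1}\res(S_y\cap D^0)$. As $D^0$ and $\partial^*D$ are
disjoint, we obtain $\cS_\phi(y,D)\le\mu(\Omega)\le\lim_kP_\phi(D_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}(i)]
We may assume that the energies are bounded. Then \eqref{eq:growth} implies
\eqref{eq:bound}, and Proposition~\ref{prop:lower} applies with $f=W^{\rm qc}\le W$ and
$\phi=\psi$.
\end{proof}

We turn to the upper bound. The main lemma says that a small amount of jump set can be
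traded for a void of small perimeter.

\begin{lemma}\label{lem:lattice}
Let $y\in SBV^p(\R^n;\R^m)$ have compact support, and let $K\subset\R^n$ be a compact set
with $\cH^{n-1}(S_y\cap K)<\eps$. There are $v\in C^\infty(\R^n;\R^m)$ and a finite
union $B$ of cubes such that
\[
  \|v-y\|_{L^1}+\int_{K\setminus B}|\nabla v-\nabla y|^p\dd x+|B|<\eps,\qquad
  \cH^{n-1}(\partial B)\le C_n\eps,
\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
For small $r>0$ the set $S=\{x\in S_y:\dist(x,K)\le\sqrt n\,r\}$ still has
$\cH^{n-1}(S)<\eps$. For $z\in(0,1)^n$ consider the lattice $L_z=r(z+\Z^n)$, and note
that for measurable $g\ge0$
\begin{equation}\label{eq:average}
  \int_{(0,1)^n}\sum_{a\in L_z}g(a)\dd z=r^{-n}\int_{\R^n}g(a)\dd a .
\end{equation}
Fix a compactly supported Borel representative of $y$. Let $v_z$ be the Lipschitz map
that agrees with $y$ on $L_z$ and is affine in each variable on each lattice cube. Let
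$N(z)$ be the number of edges $[a,a+re_i]$, $a\in L_z$, that meet $S$, and let $B_z$ be
the union of the closed lattice cubes having such an edge. By \eqref{eq:shadow} and
\eqref{eq:average},
\[
  \int_{(0,1)^n}N(z)\dd z\le n\,r^{1-n}\eps .
\]

Let $x$ be an interior point of a lattice cube $Q$. Since $v_z(x)$ is a convex
combination of the values of $y$ at the vertices of $Q$,
\[
  |v_z(x)-y(x)|\le\sum_{a\in L_z,\ |a-x|_\infty\le r}|y(a)-y(x)| .
\]
Likewise $\partial_iv_z(x)$ is a convex combination of the difference quotients of $y$
along the edges of $Q$ parallel to $e_i$. If $x\in K\setminus B_z$, then
$Q\cap S_y\subset S$, so none of these edges meets $S_y$. For a.e.\ $z$,
\eqref{eq:segment} and Jensen's inequality then give
\[
  |\partial_iv_z(x)-\partial_iy(x)|^p\le\sum_{a\in L_z,\ |a-x|_\infty\le r}
  \int_0^1|\partial_iy(a+tre_i)-\partial_iy(x)|^p\dd t .
\]
We integrate both estimates in $x$ and $z$. By \eqref{eq:average}, the error
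$e(z)=\|v_z-y\|_{L^1}+\int_{K\setminus B_z}|\nabla v_z-\nabla y|^p\dd x$ satisfies
\[
  \int_{(0,1)^n}e(z)\dd z\le C\sup_{|w|_\infty\le2r}
  \Big(\|y(\cdot+w)-y\|_{L^1}+\|\nabla y(\cdot+w)-\nabla y\|_{L^p}^p\Big)=:\delta(r),
\]
and $\delta(r)\to0$ as $r\to0$ by the continuity of translations.

By Markov's inequality some $z$ has both $e(z)\le3\delta(r)$ and
$N(z)\le3nr^{1-n}\eps$. Each edge belongs to $2^{n-1}$ cubes, so
$\cH^{n-1}(\partial B_z)\le C_n\eps$ and $|B_z|\le C_nr\eps$. It remains to take $r$
small, $B=B_z$, and for $v$ a mollification of $v_z$ at a sufficiently small scale.
\end{proof}

The next proposition provides the recovery sequences for both theorems.

\begin{proposition}\label{prop:open}
Let $(y,D)\in GSBV^p_1(\Omega;\R^m)\times\cF(\Omega)$ with $|D|>0$. There are
$(y_j,D_j)\in C^\infty(\overline\Omega;\R^m)\times\cC(\Omega)$ with $|D_j|=|D|$ and
\begin{equation}\label{eq:open}
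  (y_j,D_j)\to(y,D),\qquad
  \int_{\Omega\setminus D_j}|\nabla y_j-\nabla y|^p\dd x\to0,\qquad
  \limsup_{j\to\infty}P_\psi(D_j)\le\cS_\psi(y,D).
\end{equation}
In particular
$\int_{\Omega\setminus D_j}f(\nabla y_j)\dd x\to\int_{\Omega\setminus D}f(\nabla y)\dd x$
for every continuous $f$ with $|f(X)|\le C(1+|X|^p)$.
\end{proposition}

\begin{proof}
The last assertion holds because \eqref{eq:open} implies
$\chi_{\Omega\setminus D_j}\nabla y_j\to\chi_{\Omega\setminus D}\nabla y$ in $L^p$.
Truncating $y$ does not increase $\cS_\psi(y,D)$, so we may assume that $y$ is bounded.
In the first two steps we ignore the volume constraint.

\smallskip
\noindent{\em Step 1.} We put most of $S_y$ into an open void. Let $\eps>0$. Choose
disjoint compact sets $K_1,\dots,K_N\subset S_y\cap D^0$ that cover $S_y\cap D^0$ up to
$\cH^{n-1}$-measure less than $\eps$, such that each $K_i$ lies, in suitable orthonormal
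coordinates, on the graph of some $\gamma_i\in C^1(\R^{n-1})$. Cover the projection of
$K_i$ by a finite union $G_i$ of open cubes in $\R^{n-1}$, and set
\[
  U_i=\{(x',x_n):x'\in G_i,\ |x_n-\gamma_i(x')|<t\}\supset K_i .
\]
The boundary of $U_i$ consists of two translates of the graph over $G_i$ and a lateral
part of area $O(t)$. By outer regularity we can choose $G_i$ so that the graph over it
exceeds $K_i$ by an arbitrarily small area. We then take $t$ small. The set
$E=D\cup\bigcup_i(U_i\cap\Omega)$ so obtained satisfies
\[
  |E\triangle D|<\eps,\qquad P_\psi(E)<\cS_\psi(y,D)+\eps,\qquad
  \cH^{n-1}(S_y\cap E^0)<\eps .
\]
Lemma~\ref{lem:smooth} with $S=S_y\setminus E^0$ gives an open set $A\subset\Omega$ that
contains the compact set $Z_\eps=\{x:\dist(x,\R^n\setminus D)\ge\eps\}$ and satisfies
\[
  |A\triangle D|<\eps,\qquad P_\psi(A)<\cS_\psi(y,D)+\eps,\qquad
  \cH^{n-1}(S_y\setminus A)<\eps .
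\]

\noindent{\em Step 2.} We remove the rest of $S_y$. By \eqref{eq:extension},
Lemma~\ref{lem:lattice} applies to $\bar y$ and $K=\overline\Omega\setminus A$. With the
resulting $v$ and $B$, the set $A'=A\cup(B\cap\Omega)$ satisfies
\[
  \|v-y\|_{L^1(\Omega)}+\int_{\Omega\setminus A'}|\nabla v-\nabla y|^p\dd x
  +|A'\triangle D|<2\eps,\qquad P_\psi(A')<\cS_\psi(y,D)+C\eps,
\]
where $C$ depends only on $n$ and $\psi$. By Lemma~\ref{lem:smooth} with $S=\emptyset$
we can replace $A'$ by a set in $\cC(\Omega)$ that contains $Z_\eps$ and obeys the same
strict inequalities. Taking $\eps=1/j$ we get smooth pairs $(y_j,D_j)$ with
\eqref{eq:open}, such that each compact subset of the interior of $D$ lies in $D_j$ for
large $j$.

\smallskip
\noindent{\em Step 3.} We correct the volume, using small balls as in \cite{SS}. If
$|D|=|\Omega|$, take $D_j=\Omega$ and any smooth $y_j\to y$ in $L^1$. Otherwise fix
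$x_0\in\Omega\cap D^0$ and $x_1\in\Omega\cap D^1$, and put $R_s=B_s(x_0)\cup B_s(x_1)$.
Let $\rho$ be so small that the two balls of $R_\rho$ are disjoint and lie in $\Omega$.
Let $(y_j,D_j)$ be the sequence that Step~2 provides for $(y,D\cup R_\rho)$. Then
\[
  |D_j|-|D|\to|R_\rho\setminus D|\in(0,|R_\rho|),
\]
so for large $j$ we have $|D_j|-|D|=|R_{s_j}|$ with $s_j\to s\in(0,\rho)$. Choose
$\zeta\in C_c^\infty(R_\rho;[0,1])$ with $\zeta=1$ near $\overline{R_s}$, and set
\[
  y_j'=(1-\zeta)y_j,\qquad D_j'=D_j\setminus\overline{R_{s_j}} .
\]
For large $j$ we have $\spt\zeta\subset D_j$ and $\zeta=1$ near $\overline{R_{s_j}}$.
Hence $D_j'\in\cC(\Omega)$ and $|D_j'|=|D|$, while $\nabla y_j'$ equals $\nabla y_j$ on
$\Omega\setminus D_j$ and vanishes on $\overline{R_{s_j}}$. It follows that
\begin{gather*}
  \limsup_{j\to\infty}\Big(\|y_j'-y\|_{L^1}+|D_j'\triangle D|
  +\int_{\Omega\setminus D_j'}|\nabla y_j'-\nabla y|^p\dd x\Big)
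  \le\int_{R_\rho}\big(|y|+1+|\nabla y|^p\big)\dd x,\\
  \limsup_{j\to\infty}P_\psi(D_j')\le\cS_\psi(y,D\cup R_\rho)+P_\psi(R_\rho)
  \le\cS_\psi(y,D)+2P_\psi(R_\rho).
\end{gather*}
We let $\rho\to0$ and take a diagonal sequence.
\end{proof}

To reach other volumes we modify the limiting pair, where no smoothness has to be kept.

\begin{lemma}\label{lem:volume}
Let $(y,D)\in GSBV^p_1(\Omega;\R^m)\times\cF(\Omega)$. There is an increasing family of
sets $D(c)\in\cF(\Omega)$, $0\le c\le|\Omega|$, with $|D(c)|=c$ and $D(|D|)=D$, such that
\[
  \lim_{c\to|D|}\int g(x,\nu)\dd\sigma_{y,D(c)}=\int g(x,\nu)\dd\sigma_{y,D}
\]
for every bounded Borel function $g$ on $\Omega\times\mathbb S^{n-1}$ that is even in
$\nu$.
\end{lemma}

\begin{proof}
For $c>|D|$ let $D(c)=D\cup(\Omega\cap B_s(x_0))$ with a fixed $x_0\in\Omega\cap D^0$.
For $c<|D|$ let $D(c)=D\setminus B_s(x_1)$ with a fixed $x_1\in\Omega\cap D^1$. In both
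cases $s$ is the least radius that gives the volume $c$. By the choice of the centres,
$s\to0$ as $c\to|D|$. Outside the closed ball $\overline{B_s}$ the two measures and
their normals agree. On $\overline{B_s}$ each of them has mass at most
$2\cH^{n-1}\big(\Omega\cap\overline{B_s}\cap(S_y\cup\partial^*D)\big)
+\cH^{n-1}(\partial B_s)$, which tends to $0$ since $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}(ii)]
By Lemma~\ref{lem:volume}, $\cE^{\rm rel}(y,D(c_k))\to\cE^{\rm rel}(y,D)$. We apply
Proposition~\ref{prop:open} to each $(y,D(c_k))$ with $f=W^{\rm qc}$. This gives smooth
pairs $(v_k,D_k)\to(y,D)$ with $|D_k|=c_k$ and
$\limsup_k\cE^{\rm rel}(v_k,D_k)\le\cE^{\rm rel}(y,D)$.

It remains to pass from $W^{\rm qc}$ to $W$, which is classical. Fix $k$ and write
$v=v_k$ and $U=\Omega\setminus\overline{D_k}$. For small $r$ let $Q\subset U$ be an open
cube of the grid $r\Z^n$, $a$ its centre, $\ell$ the first order Taylor polynomial of
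$v$ at $a$, and $Q'$ the concentric cube of side $r-r^2$. Choose
$\theta\in C_c^\infty(Q;[0,1])$ with $\theta=1$ on $Q'$ and $|\nabla\theta|\le Cr^{-2}$.
Small periodic copies of a test function from \eqref{eq:qc} give
$\varphi\in C_c^\infty(Q';\R^m)$ with $|\varphi|\le r$ and
\[
  \int_{Q'}W(\nabla v(a)+\nabla\varphi)\dd x\le|Q'|\big(W^{\rm qc}(\nabla v(a))+r\big).
\]
On every such $Q$ replace $v$ by $v+\theta(\ell-v)+\varphi$. The resulting smooth maps
$v^r$ converge uniformly to $v$ as $r\to0$. Since $|\ell-v|\le Cr^2$ on $Q$, their
gradients are uniformly bounded outside the cubes $Q'$, and these cubes exhaust $U$ in
measure. By the continuity of $W^{\rm qc}$,
\[
  \limsup_{r\to0}\int_UW(\nabla v^r)\dd x\le\int_UW^{\rm qc}(\nabla v)\dd x .
\]
Taking $y_k=v^r$ with $r=r(k)$ small enough we get
$\limsup_k\cE(y_k,D_k)\le\cE^{\rm rel}(y,D)$, and (i) gives convergence.
\end{proof}

\section{The membrane limit}

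Let $\omega\subset\R^2$ be a bounded open set with Lipschitz boundary,
$\Omega=\omega\times(0,1)$, and $h_k>0$ with $h_k\to0$. Let $W:\R^{3\times3}\to\R$ be
continuous with \eqref{eq:growth}, and let $\psi$ be a norm on $\R^3$. We write
$x=(x',x_3)$ for points and $X=(X'\,|\,X_3)$ for matrices, and we treat normals as row
vectors. Put
\[
  \Lambda_k=\diag(1,1,h_k^{-1}),\qquad W_k(X)=W(X\Lambda_k),\qquad
  \psi_k(\nu)=\psi(\nu\Lambda_k).
\]
The energy of the film $\omega\times(0,h_k)$, divided by $h_k$ and rescaled to $\Omega$,
is
\[
  \cE_k(u,D)=\int_{\Omega\setminus D}W_k(\nabla u)\dd x+P_{\psi_k}(D),\qquad
  (u,D)\in W^{1,p}(\Omega;\R^3)\times\cF(\Omega).
\]
The reduced densities are
\[
  W_0(X')=\inf_{z\in\R^3}W(X'\,|\,z),\qquad \psi_0(\nu')=\inf_{t\in\R}\psi(\nu',t).
\]
The function $\psi_0$ is a norm on $\R^2$. The function $W_0$ satisfies
\eqref{eq:growth}, and it is continuous because for bounded $X'$ only bounded $z$
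compete in the infimum. For $(u,D)\in GSBV^p_1(\omega;\R^3)\times\cF(\omega)$ the
membrane energy is
\[
  \cE_0^{\rm rel}(u,D)=\int_{\omega\setminus D}W_0^{\rm qc}(\nabla u)\dd x'
  +2\int_{S_u\cap D^0}\psi_0(\nu(u))\dd\cH^1
  +\int_{\omega\cap\partial^*D}\psi_0(\nu(D))\dd\cH^1 .
\]
We identify such a pair with the pair $(u(x'),D\times(0,1))$ on $\Omega$, whose surface
measure is $\sigma_{u,D}\otimes\cL^1$ with normal $(\nu,0)$. We can now state the main
theorem, \cite[Theorem~4.1]{SS}.

\begin{theorem}\label{thm:membrane}
The $\Gamma(L^1)$-limit of $\cE_k$ is $\cE_0^{\rm rel}$. More precisely, let
$(u,D)\in GSBV^p_1(\omega;\R^3)\times\cF(\omega)$.
\begin{itemize}
\item[(i)] If $(u_k,D_k)\in W^{1,p}(\Omega;\R^3)\times\cF(\Omega)$ and
$(u_k,D_k)\to(u,D)$, then
\[ \liminf_{k\to\infty}\cE_k(u_k,D_k)\ge\cE_0^{\rm rel}(u,D). \]
\item[(ii)] If $c_k\in(0,|\omega|]$ and $c_k\to|D|$, then there are
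$(u_k,D_k)\in C^\infty(\overline\Omega;\R^3)\times\cC(\Omega)$ with $|D_k|=c_k$ for all
$k$, $(u_k,D_k)\to(u,D)$ and $\cE_k(u_k,D_k)\to\cE_0^{\rm rel}(u,D)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:order}
No relation between $c_k$ and $h_k$ is assumed. If $|D|=0$, the voids may thus have to
be far thinner than the film, and the order of the approximations matters. The proof in
the preprint version of \cite{SS} starts from a planar recovery sequence whose voids
have area exactly $|D|$. There is no such sequence if $|D|=0$ and $\cH^1(S_u)>0$. Since
we open the cracks last, this case needs no separate treatment.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:membrane}(i)]
We may assume that the energies are bounded and that $h_k\le1$, so that \eqref{eq:bound}
holds. The function $f(X)=W_0^{\rm qc}(X')$ is quasiconvex on $\R^{3\times3}$ by
Fubini's theorem, and $\phi(\nu)=\psi_0(\nu')$ is a seminorm on $\R^3$. As $f\le W_k$
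and $\phi\le\psi_k$ for all $k$, Proposition~\ref{prop:lower} gives the claim.
\end{proof}

For the upper bound we realize the infima defining $\psi_0$, $W_0$ and $W_0^{\rm qc}$ by
smooth fields. The following two facts are of a familiar kind and do not involve cracks.

\begin{lemma}\label{lem:select}
\begin{itemize}
\item[(a)] Let $\mu$ be a finite Borel measure on $\omega$. Let
$f:\omega\times\R^l\to\R$ be bounded below, measurable in $x$ and continuous in $z$, with
$\sup_{|z|\le M}|f(\cdot,z)|\in L^1(\mu)$ for all $M$. Then
\[
  \inf_{\zeta\in C_c^\infty(\omega;\R^l)}\int f(x,\zeta(x))\dd\mu
  =\int\inf_{z\in\R^l}f(x,z)\dd\mu .
\]
\item[(b)] Let $G\in L^p(\omega;\R^{3\times2})$, let $E\subset\omega$ be a Borel set and
let $\eps>0$. There is $\xi\in C_c^\infty(\omega;\R^3)$ with $|\xi|\le\eps$ and
\[
  \int_EW_0(G+\nabla\xi)\dd x<\int_EW_0^{\rm qc}(G)\dd x+\eps .
\]
\end{itemize}
\end{lemma}

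\begin{proof}
(a) Let $(z_i)$ be dense in $\R^l$. The functions $\min_{i\le N}f(x,z_i)$ decrease to
$\inf_zf(x,z)$, and each has the form $f(x,s(x))$ with a simple function $s$. Such an
$s$ is the $\mu$-a.e.\ limit of a uniformly bounded sequence in
$C_c^\infty(\omega;\R^l)$. Now apply dominated convergence twice.

(b) Let $(\varphi_i)$ be dense in $C_c^\infty((0,1)^2;\R^3)$ for the $C^1$ norm. Extend
each $\varphi_i$ periodically and set
\[
  f_l(x,z)=\int_{(0,1)^2}W_0\Big(G(x)+\sum_{i\le l}z_i\nabla\varphi_i(t)\Big)\dd t,
  \qquad z\in\R^l .
\]
By \eqref{eq:qc} and the continuity of $W_0$, $\inf_zf_l(x,z)$ decreases to
$W_0^{\rm qc}(G(x))$ as $l\to\infty$. So by (a) there are $l$ and
$\zeta\in C_c^\infty(\omega;\R^l)$ with
$\int_Ef_l(x,\zeta(x))\dd x<\int_EW_0^{\rm qc}(G)\dd x+\eps$. Put
\[
  \xi_j(x)=\frac1j\sum_{i\le l}\zeta_i(x)\varphi_i(jx),\qquad
  F(x,t)=W_0\Big(G(x)+\sum_{i\le l}\zeta_i(x)\nabla\varphi_i(t)\Big).
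\]
Then $\xi_j\to0$ uniformly, and $W_0(G(x)+\nabla\xi_j(x))-F(x,jx)\to0$ in $L^1(\omega)$
by dominated convergence. Moreover
\[
  \int_EF(x,jx)\dd x\to\int_E\int_{(0,1)^2}F(x,t)\dd t\dd x=\int_Ef_l(x,\zeta(x))\dd x .
\]
Indeed, for finite sums of products $a(x)b(t)$ in place of $F$ this convergence is the
Riemann--Lebesgue lemma, and such sums are dense in $L^1(\omega;C(\R^2/\Z^2))$, which
contains $F$. Take $\xi=\xi_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membrane}(ii)]
Fix $\eps>0$.

\smallskip
\noindent{\em Step 1.} We choose three smooth fields with compact support in $\omega$.
Take $\xi$ from Lemma~\ref{lem:select}(b) with $G=\nabla u$ and $E=\omega\setminus D$,
and put $v=u+\xi$. Then $S_v=S_u$. Lemma~\ref{lem:select}(a) gives first
$\beta\in C_c^\infty(\omega;\R^2)$ and then $b\in C_c^\infty(\omega;\R^3)$ with
\begin{align}
  \int\psi(\nu,\nu\cdot\beta)\dd\sigma_{u,D}
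  &\le\int\psi_0(\nu)\dd\sigma_{u,D}+\eps,\label{eq:beta}\\
  \int_{\omega\setminus D}W(\nabla v\,|\,\nabla v\,\beta+b)\dd x'
  &\le\int_{\omega\setminus D}W_0(\nabla v)\dd x'+\eps
  \le\int_{\omega\setminus D}W_0^{\rm qc}(\nabla u)\dd x'+2\eps.\label{eq:b}
\end{align}

\noindent{\em Step 2.} We shear the film. Let
\[
  T_k(x)=\big(x'-h_kx_3\beta(x'),\,x_3\big).
\]
If $h_k\|\nabla\beta\|_\infty<1$, then on each plane $\R^2\times\{x_3\}$, $0\le x_3\le1$,
this map is a diffeomorphism that fixes all points with $x'\notin\spt\beta$. So $T_k$ is
a diffeomorphism of $\overline\Omega$ onto itself. For the finitely many other $k$ we
replace $\beta$ by $0$. With $A_k=I-h_kx_3\nabla\beta$ we compute
\begin{equation}\label{eq:M}
  \nabla T_k=\begin{pmatrix}A_k&-h_k\beta\\0&1\end{pmatrix},\qquad
  (\nabla T_k)^{-1}\Lambda_k=
  \begin{pmatrix}A_k^{-1}&A_k^{-1}\beta\\0&h_k^{-1}\end{pmatrix}.
\end{equation}
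Put $J_k=\det A_k=\det\nabla T_k$ and $M_k=A_k^{-1}(I\,|\,\beta)\in\R^{2\times3}$. Then
$J_k\to1$ and $M_k\to(I\,|\,\beta)$ uniformly on $\Omega$.

Let $D(c)\subset\omega$ be the sets that Lemma~\ref{lem:volume} provides for the planar
pair $(u,D)$. The volume $|T_k(D(c)\times(0,1))|$ depends continuously on $c$, runs from
$0$ to $|\omega|$, and differs from $c$ by at most $|\omega|\,\|J_k-1\|_\infty$. It
therefore equals $c_k$ for some $c=c_k'$, and $c_k'\to|D|$. Define
$E_k\in\cF(\Omega)$ and $w_k\in GSBV^p_1(\Omega;\R^3)$ by
\[
  E_k=T_k\big(D(c_k')\times(0,1)\big),\qquad w_k(T_k(x))=v(x')+h_kx_3b(x').
\]
The second formula is the ansatz of \cite{LDR} in sheared coordinates. We have
$|E_k|=c_k$, and $(w_k,E_k)\to(v,D)$ because $T_k$ tends to the identity in $C^1$.

The chain rule and \eqref{eq:M} give
\[
  \int_{\Omega\setminus E_k}W_k(\nabla w_k)\dd x
  =\int_0^1\!\int_{\omega\setminus D(c_k')}
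  W\big((\nabla v+h_kx_3\nabla b)M_k+(0\,|\,b)\big)J_k\dd x'\dd x_3 .
\]
A diffeomorphism preserves approximate discontinuity sets and points of density $0$ and
$1$. By the area formula, $T_k$ transforms the vector area element $(\nu,0)\dd\cH^2$ of a
vertical rectifiable surface into $J_k\,(\nu,0)(\nabla T_k)^{-1}\dd\cH^2$. Using
\eqref{eq:M} again, we find
\[
  \cS_{\psi_k}(w_k,E_k)=\int_0^1\!\int\psi(\nu M_k)\,J_k\dd\sigma_{u,D(c_k')}\dd x_3 .
\]
The first of these two expressions tends to the left-hand side of \eqref{eq:b}, by
dominated convergence. The second tends to the left-hand side of \eqref{eq:beta}, by
Lemma~\ref{lem:volume} and the uniform convergence of $M_k$ and $J_k$. Hence
\begin{equation}\label{eq:cracked}
  \lim_{k\to\infty}\Big(\int_{\Omega\setminus E_k}W_k(\nabla w_k)\dd x
  +\cS_{\psi_k}(w_k,E_k)\Big)\le\cE_0^{\rm rel}(u,D)+3\eps .
\end{equation}

\noindent{\em Step 3.} We open the cracks. For each fixed $k$ we have $|E_k|=c_k>0$, so
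Proposition~\ref{prop:open} applies to $(w_k,E_k)$ on the Lipschitz set $\Omega$, with
the norm $\psi_k$ and with $f=W_k$. It yields
$(u_k,D_k)\in C^\infty(\overline\Omega;\R^3)\times\cC(\Omega)$ with $|D_k|=c_k$,
$\|u_k-w_k\|_{L^1}+|D_k\triangle E_k|\le1/k$ and
\[
  \cE_k(u_k,D_k)\le\int_{\Omega\setminus E_k}W_k(\nabla w_k)\dd x
  +\cS_{\psi_k}(w_k,E_k)+\frac1k .
\]
Thus $(u_k,D_k)\to(v,D)$, where $|v-u|\le\eps$, and
$\limsup_k\cE_k(u_k,D_k)\le\cE_0^{\rm rel}(u,D)+3\eps$ by \eqref{eq:cracked}.

Finally let $\eps=\eps(k)$ tend to $0$ sufficiently slowly. The $k$-th void has volume
$c_k$ for every $\eps$, so the diagonal sequence still satisfies the constraint. It
converges to $(u,D)$, and the upper limit of its energies is at most
$\cE_0^{\rm rel}(u,D)$. Together with (i) this proves (ii).
\end{proof}

\begin{thebibliography}{BFLM02}

\bibitem[AM97]{AM}
G.~Alberti and C.~Mantegazza.
A note on the theory of $SBV$ functions.
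{\em Boll. Un. Mat. Ital. B (7)} 11 (1997), 375--382.

\bibitem[Amb94]{A}
L.~Ambrosio.
On the lower semicontinuity of quasiconvex integrals in $SBV(\Omega,\R^k)$.
{\em Nonlinear Anal.} 23 (1994), 405--425.

\bibitem[AFP00]{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara.
{\em Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem[BFLM02]{BFLM}
G.~Bouchitt\'e, I.~Fonseca, G.~Leoni and L.~Mascarenhas.
A global method for relaxation in $W^{1,p}$ and in $SBV_p$.
{\em Arch. Ration. Mech. Anal.} 165 (2002), 187--242.

\bibitem[BCS07]{BCS}
A.~Braides, A.~Chambolle and M.~Solci.
A relaxation result for energies defined on pairs set-function and applications.
{\em ESAIM Control Optim. Calc. Var.} 13 (2007), 717--734.

\bibitem[BD98]{BD}
A.~Braides and A.~Defranceschi.
{\em Homogenization of Multiple Integrals}.
Oxford University Press, 1998.

\bibitem[BF01]{BF}
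A.~Braides and I.~Fonseca.
Brittle thin films.
{\em Appl. Math. Optim.} 44 (2001), 299--323.

\bibitem[Cha04]{C}
A.~Chambolle.
An approximation result for special functions with bounded deformation.
{\em J. Math. Pures Appl.} 83 (2004), 929--954.

\bibitem[CTZ09]{CTZ}
G.-Q.~Chen, M.~Torres and W.~P.~Ziemer.
Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter,
and balance laws.
{\em Comm. Pure Appl. Math.} 62 (2009), 242--304.

\bibitem[CT17]{CoT}
G.~E.~Comi and M.~Torres.
One-sided approximation of sets of finite perimeter.
{\em Rend. Lincei Mat. Appl.} 28 (2017), 181--190.

\bibitem[CFI25]{CFI}
S.~Conti, M.~Focardi and F.~Iurlano.
Approximation of $SBV$ functions with possibly infinite jump set.
{\em J. Funct. Anal.} 288 (2025), 110686.

\bibitem[CT99]{CT}
G.~Cortesani and R.~Toader.
A density result in $SBV$ with respect to non-isotropic energies.
{\em Nonlinear Anal.} 38 (1999), 585--604.

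\bibitem[CF20]{CF}
V.~Crismale and M.~Friedrich.
Equilibrium configurations for epitaxially strained films and material voids in
three-dimensional linear elasticity.
{\em Arch. Ration. Mech. Anal.} 237 (2020), 1041--1098.

\bibitem[DFT05]{DFT}
G.~Dal~Maso, G.~A.~Francfort and R.~Toader.
Quasistatic crack growth in nonlinear elasticity.
{\em Arch. Ration. Mech. Anal.} 176 (2005), 165--225.

\bibitem[Gob98]{G}
M.~Gobbino.
Finite difference approximation of the Mumford--Shah functional.
{\em Comm. Pure Appl. Math.} 51 (1998), 197--228.

\bibitem[Kri99]{K}
J.~Kristensen.
Lower semicontinuity in spaces of weakly differentiable functions.
{\em Math. Ann.} 313 (1999), 653--710.

\bibitem[LR95]{LDR}
H.~Le~Dret and A.~Raoult.
The nonlinear membrane model as variational limit of nonlinear three-dimensional
elasticity.
{\em J. Math. Pures Appl.} 74 (1995), 549--578.

\bibitem[LV16]{LV}
L.~Lussardi and E.~Villa.
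A general formula for the anisotropic outer Minkowski content of a set.
{\em Proc. Roy. Soc. Edinburgh Sect. A} 146 (2016), 393--413.

\bibitem[MR26]{MR}
N.~P.~Melillo and D.~Reggiani.
Fractured membranes under determinant constraints: the case of cohesive surface energies.
Preprint, arXiv:2603.22265, 2026.

\bibitem[SS23]{SS}
M.~Santilli and B.~Schmidt.
Two-phase models for elastic membranes with soft inclusions.
{\em Rend. Lincei Mat. Appl.} 34 (2023), 401--431.
Theorem numbers and descriptions of proofs refer to the preprint arXiv:2106.01120.

\end{thebibliography}

\end{document}
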